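\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Elliptic Jackson summations]
{Elliptic Jackson summations on root systems\\ by undetermined coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Rosengren's elliptic Jackson
summations on the root systems $A_n$, $D_n$ and $C_n$. The $A_n$ sum is an
expansion whose existence follows from linear algebra and whose coefficients
are read off from one substitution. The $D_n$ sum is a second expansion with
the same coefficients, and the $C_n$ sum reduces to a telescoping series.
\end{abstract}
\maketitle

\section{Introduction}

Jackson's ${}_8W_7$ summation contains most of the classical terminating
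$q$-series evaluations as special or limit cases. Frenkel and Turaev \cite{ft}
discovered that it remains true when the factors $1-x$ are replaced by theta
functions. Its limit cases generally do not, so a proof at the elliptic level
cannot be assembled from simpler members of the same family.

The basic multivariable versions of the Frenkel--Turaev sum are the three main
results of Rosengren \cite[Theorems 5.1, 6.1 and 7.1]{r}, attached to the root
systems $A_n$, $D_n$ and $C_n$. They appear below with the same numbers. In the
trigonometric case, the first is due to Milne \cite{m2}, the second to
Schlosser \cite{s1} and Bhatnagar \cite{b}, and the third to Denis and
Gustafson \cite{dg} and Milne and Lilly \cite{ml}. The elliptic $C_n$ sum was
first stated by van Diejen and Spiridonov \cite{ds}. For the many later
developments we refer to the survey \cite{rw}.

Several proofs are known. In \cite{r}, the $A_n$ and $D_n$ sums are verified
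by induction. Each term is expanded by an elliptic partial fraction identity,
the indices are shifted, and the resulting inner sum is evaluated by a second
such identity. The $C_n$ sum is extracted from a determinantal summation of
Warnaar \cite{w} by specializing the variables to geometric progressions.
Kajihara and Noumi \cite{kn} applied this type of specialization to Frobenius's
determinant and found a transformation that contains the $A_n$ sum. More
recently, Schlosser \cite{s2} derived the $A_n$ sum by convolution from a
noncommutative multinomial theorem, whose coefficients are verified by partial
fractions. Finally, the three sums are discrete analogues of elliptic beta
integrals evaluated in \cite{ra,sp,sw}; that route calls for multidimensional
residue calculus.

The purpose of this paper is to show that much less is needed. Our proof of
the $A_n$ sum uses no addition formula, partial fraction identity or
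determinant, and no inner sum has to be evaluated. It does not even require
knowing the summand in advance. We regard the identity as an expansion of one
function of the parameters $a_1,\dots,a_{n+1}$ in terms of others. Such an
expansion exists because the last zero of a theta function is determined by
the other zeros. Moreover, for any given term, the $a_j$ can be chosen so that
all other terms vanish, and this determines the coefficients. The $D_n$ sum
then needs no new evaluation, since it turns out to have the same coefficients.

Some of the ingredients have clear precedents. Rosengren \cite{r2,r3} proved
the one-variable sum by building an expansion one factor at a time, and found
the coefficients by solving the resulting Pascal-type recursion. In several
variables, the closest work is that of Ito and Noumi \cite{in1,in2}, who
construct elliptic Lagrange interpolation functions from similar recursions
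and a dual Cauchy kernel. The $D_n$ sum follows by combining the dual Cauchy
formula and the special value in \cite[Section 2]{in2}; that value is checked
against the recursion by partial fractions. What we have not found in the
literature is that, for the $A_n$ sum, a single substitution replaces all such
verifications, and that it settles the $D_n$ sum as well. For $C_n$ we claim
less novelty. Our argument is a finite version of the difference equation
proofs for the integral by Spiridonov \cite{sp} and by Rains and Spiridonov
\cite{rs}, and the auxiliary function $\psi$ in Section~\ref{cs} is of the kind
used in \cite{sp,in2}. On the finite sum, the method closes by induction, with
no contours or analytic continuation.

The paper is organized as follows. Section~\ref{ms} explains the idea in a
polynomial example and is not needed later. Sections~\ref{ns} and~\ref{is}
contain three elementary lemmas, all known, which we prove for completeness.
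The $A_n$, $D_n$ and $C_n$ summations are proved in Sections~\ref{as},
\ref{dsec} and~\ref{cs}. The other elliptic summations and the Bailey
transformations of \cite{r} are deduced there from these three, and we have
nothing to add to that part.

\section{Milne's fundamental theorem}\label{ms}

Throughout, $y=(y_1,\dots,y_n)$ is a vector of non-negative integers,
$|y|=y_1+\dots+y_n$, $\ep_k$ is the $k$th unit vector and
$zq^y=(z_1q^{y_1},\dots,z_nq^{y_n})$. For the moment, let
$(a)_k=\prod_{i=0}^{k-1}(1-aq^i)$ and $\De(z)=\prod_{j<k}(z_j-z_k)$. Milne's
fundamental theorem \cite{m1} states that
\begin{equation}\label{milne}
\sum_{|y|=N}\frac{\De(zq^y)}{\De(z)}\prod_{j,k=1}^n
\frac{(a_jz_k/z_j)_{y_k}}{(qz_k/z_j)_{y_k}}=\frac{(a_1\dotsm a_n)_N}{(q)_N}.
\end{equation}

Put $F_y=\prod_{j,k}(a_jz_k/z_j)_{y_k}$ and $x_k=z_kq^{y_k}$. If a polynomial
$f(x)=f_0+\dots+f_nx^n$ vanishes at $x_1,\dots,x_n$, then the linear form
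$f_0-(-1)^nx_1\dotsm x_nf_n$ vanishes. This form is therefore a linear
combination of the values $f(x_k)$. Taking $f(x)=\prod_j(1-a_jx/z_j)$, we see
that $(1-a_1\dotsm a_nq^{|y|})F_y$ is a linear combination of the
$F_{y+\ep_k}$. By iteration,
$$(a_1\dotsm a_n)_N=\sum_{|y|=N}C_yF_y,$$
with coefficients independent of the $a_j$. The substitution $a_j=q^{-y_j}$
kills every term except the one indexed by $y$, so
$C_y=(q^{-N})_N/\prod_{j,k}(q^{-y_j}z_k/z_j)_{y_k}$. After the rearrangement of
factors in Lemma~\ref{dl} below, this is \eqref{milne}.

\section{Notation and preliminaries}\label{ns}

From now on we fix $p$ with $|p|<1$ and write
$$\theta(x)=\prod_{i=0}^\infty(1-p^ix)(1-p^{i+1}/x),\qquad
(a)_k=\prod_{i=0}^{k-1}\theta(aq^i),$$
$$\De(z)=\prod_{1\leq j<k\leq n}z_j\,\theta(z_k/z_j).$$
The case $p=0$ gives the notation of Section~\ref{ms}. Several arguments
indicate a product, as in $\theta(a,b)=\theta(a)\theta(b)$ and
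$(a,b)_k=(a)_k(b)_k$. In the proofs we assume that $p\neq0$ and that the
parameters are generic, subject to the stated conditions. By continuity, the
identities then hold whenever no denominator vanishes, also for $p=0$.

The zeros of $\theta$ are simple and form the set $p^{\mathbb Z}$. The product
shows that
\begin{equation}\label{inv}
\theta(px)=\theta(1/x)=-\theta(x)/x,
\end{equation}
and consequently
\begin{equation}\label{poch}
(a)_{r+s}=(a)_r(aq^r)_s,\qquad
(a)_{r-s}=(-q^{1-r}/a)^s\,q^{\binom s2}\frac{(a)_r}{(q^{1-r}/a)_s}.
\end{equation}

The following standard identity, which is \cite[(3.8)]{r}, serves only to put
our answer in its customary form.

\begin{lemma}\label{dl}
If $|y|=N$, then
$$\frac{(q^{-N})_N}{\prod_{j,k=1}^n(q^{-y_j}z_k/z_j)_{y_k}}
=\frac{\De(zq^y)}{\De(z)}\,\frac{(q)_N}{\prod_{j,k=1}^n(qz_k/z_j)_{y_k}}.$$
\end{lemma}

\begin{proof}
Consider $\prod_{j,k}(qz_k/z_j)_{y_k}/(q^{-y_j}z_k/z_j)_{y_k}$. For $j<k$, put
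$w=z_k/z_j$, $r=y_j$ and $s=y_k$. By \eqref{inv}, the factors indexed by
$(j,k)$ and $(k,j)$ combine to
$$\frac{(qw)_s(q/w)_r}{(q^{-r}w)_s(q^{-s}/w)_r}
=q^{r(s+1)}\frac{(q^{-r}w)_r(qw)_s}{(q^{-r}w)_s(q^{s-r+1}w)_r}
=q^{rs}\cdot\frac{q^r\theta(q^{s-r}w)}{\theta(w)}.$$
The last fraction is the $(j,k)$ factor of $\De(zq^y)/\De(z)$. The diagonal
factors are $(q)_{y_k}/(q^{-y_k})_{y_k}=(-1)^{y_k}q^{\binom{y_k+1}2}$. The
signs and the remaining powers of $q$ multiply to
$(-1)^Nq^{\binom{N+1}2}=(q)_N/(q^{-N})_N$.
\end{proof}

\section{Elliptic interpolation}\label{is}

Let $V_d(A)$ be the space of holomorphic functions on $\mathbb C\setminus\{0\}$
such that $f(px)=A^{-1}(-x)^{-d}f(x)$. By \eqref{inv}, it contains
$\theta(a_1x,\dots,a_dx)$ whenever $a_1\dotsm a_d=A$. We need the classical
fact that $d-1$ zeros of such a function determine the last one.

\begin{lemma}\label{zl}
If $f\in V_d(A)$ vanishes at points $x_1,\dots,x_{d-1}$ that are distinct
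modulo $p^{\mathbb Z}$, then $f(x)$ is a constant multiple of
$\theta(Bx)\prod_{j}\theta(x/x_j)$, where $B=Ax_1\dotsm x_{d-1}$.
\end{lemma}

\begin{proof}
The quotient $f(x)/\prod_j\theta(x/x_j)$ lies in $V_1(B)$. The Laurent
coefficients of an element of $V_1(B)$ satisfy $c_{i+1}=-Bp^ic_i$, so this
space is spanned by $\theta(Bx)$.
\end{proof}

This is all that is needed for $A_n$. For $D_n$ and $C_n$ we also use
Lagrange's formula in the space
$W_d=\{g\in V_{2d}(p^d):g(1/x)=g(x)\}$. Let
$$[x,u]=x^{-1}\theta(xu,x/u).$$
By \eqref{inv}, $[x,u]=-[u,x]$, and $x\mapsto[x,u]$ belongs to $W_1$.

\begin{lemma}\label{ll}
For $g\in W_d$ and generic $x_0,\dots,x_d$,
$$g(u)=\sum_{k=0}^dg(x_k)\prod_{j\neq k}\frac{[u,x_j]}{[x_k,x_j]}.$$
\end{lemma}

\begin{proof}
The space $W_0$ consists of the constants, so let $d\geq1$. The difference of
the two sides lies in $W_d$ and vanishes at the $2d+2$ points $x_k^{\pm1}$. By
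Lemma~\ref{zl}, a non-zero element of $W_d$ has at most $2d$ zeros modulo
$p^{\mathbb Z}$.
\end{proof}

\section{The elliptic $A_n$ Jackson summation}\label{as}

We can now prove the first main result of \cite{r}.

\begin{theorem}\label{at}
For $b=a_1\dotsm a_{n+1}z_1\dotsm z_n$,
$$\sum_{|y|=N}\frac{\De(zq^y)}{\De(z)}\prod_{k=1}^n
\frac{\prod_{j=1}^{n+1}(a_jz_k)_{y_k}}
{(bz_k)_{y_k}\prod_{j=1}^n(qz_k/z_j)_{y_k}}
=\frac{(b/a_1,\dots,b/a_{n+1})_N}{(q,bz_1,\dots,bz_n)_N}.$$
\end{theorem}

\begin{proof}
Fix $b$ and the $z_k$, and let the $a_j$ vary subject to
$a_1\dotsm a_{n+1}=A$, where $A=b/(z_1\dotsm z_n)$. Put
$$F_y=\prod_{k=1}^n\prod_{j=1}^{n+1}(a_jz_k)_{y_k}.$$

Given $y$, let $x_k=z_kq^{y_k}$. By Lemma~\ref{zl}, every $f\in V_{n+1}(A)$ that
vanishes at $x_1,\dots,x_n$ also vanishes at $\xi=q^{-|y|}/b$. Hence the linear
form $f\mapsto f(\xi)$ is a linear combination of the forms $f\mapsto f(x_k)$.
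For $f(x)=\theta(a_1x,\dots,a_{n+1}x)$ we have
$f(\xi)=A(-\xi)^{n+1}\prod_j\theta(bq^{|y|}/a_j)$, so
\begin{equation}\label{step}
\prod_{j=1}^{n+1}\theta(bq^{|y|}/a_j)
=\sum_{k=1}^nc_k(y)\prod_{j=1}^{n+1}\theta(a_jx_k)
=\sum_{k=1}^nc_k(y)\frac{F_{y+\ep_k}}{F_y},
\end{equation}
with $c_k(y)$ independent of the $a_j$. Multiplying by $F_y$ and iterating
from $F_0=1$, we obtain an expansion
\begin{equation}\label{exp}
\prod_{j=1}^{n+1}(b/a_j)_N=\sum_{|y|=N}C_yF_y,
\end{equation}
again with coefficients independent of the $a_j$.

To find $C_y$, substitute
$$a_j=q^{-y_j}/z_j\quad(1\leq j\leq n),\qquad a_{n+1}=bq^N,$$
which have the required product $A$. Then $F_{y'}$ contains the factors
$(q^{-y_k})_{y'_k}$, so it vanishes unless $y'_k\leq y_k$ for all $k$. As
$|y'|=|y|$, only the term $y'=y$ survives, and \eqref{exp} becomes
$$(q^{-N})_N\prod_{k=1}^n(bz_kq^{y_k})_N
=C_y\prod_{k=1}^n(bz_kq^N)_{y_k}\prod_{j,k=1}^n(q^{-y_j}z_k/z_j)_{y_k}.$$
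Since $(bz_kq^{y_k})_N/(bz_kq^N)_{y_k}=(bz_k)_N/(bz_k)_{y_k}$, Lemma~\ref{dl}
gives
\begin{equation}\label{coef}
C_y=\frac{\De(zq^y)}{\De(z)}\,
\frac{(q,bz_1,\dots,bz_n)_N}
{\prod_{k=1}^n(bz_k)_{y_k}\prod_{j,k=1}^n(qz_k/z_j)_{y_k}}.
\end{equation}
With these coefficients, \eqref{exp} is the theorem.
\end{proof}

The proof did not use the values of $c_k(y)$, but we record them for the next
section. In the first equality of \eqref{step}, take $a_k=1/(qx_k)$,
$a_{n+1}=bq^{|y|+1}$ and $a_j=1/x_j$ for all other $j$. Only the $k$th term
remains, and we find that
\begin{equation}\label{ck}
c_k(y)=\prod_{j\neq k}\frac{\theta(bq^{|y|}x_j)}{\theta(x_k/x_j)},
\qquad x=zq^y.
\end{equation}
Note also that the iteration leading to \eqref{exp} produces the $C_y$ from the
$c_k(y)$ alone, through
\begin{equation}\label{pascal}
C_0=1,\qquad C_y=\sum_{k:\,y_k>0}c_k(y-\ep_k)\,C_{y-\ep_k}.
\end{equation}
That \eqref{coef} solves this recursion amounts to the inner summation in
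\cite{r}. Here it is a consequence of the proof rather than an input.

\section{The elliptic $D_n$ Jackson summation}\label{dsec}

The next identity is obtained by running the same iteration on a different
family of functions.

\begin{theorem}\label{dt}
For arbitrary $a_1,\dots,a_{n-1}$, $b$ and $z_1,\dots,z_n$,
\begin{multline*}
\sum_{|y|=N}\frac{\De(zq^y)}{\De(z)}
\prod_{1\leq j<k\leq n}\frac1{(z_jz_k)_{y_j+y_k}}
\prod_{k=1}^n\frac{q^{\binom{y_k}2}z_k^{y_k}
\prod_{j=1}^{n-1}(z_ka_j,z_k/a_j)_{y_k}}
{(bz_k,q^{1-N}z_k/b)_{y_k}\prod_{j=1}^n(qz_k/z_j)_{y_k}}\\
=(-q^{N-1}b)^N\frac{\prod_{j=1}^{n-1}(ba_j,b/a_j)_N}
{(q)_N\prod_{k=1}^n(bz_k,b/z_k)_N}.
\end{multline*}
\end{theorem}

\begin{proof}
Put
$$G_y=\frac{\prod_{k=1}^n(b/z_k)_{|y|-y_k}}
{\prod_{1\leq j<k\leq n}(z_jz_k)_{y_j+y_k}}
\prod_{k=1}^n\prod_{j=1}^{n-1}(z_ka_j,z_k/a_j)_{y_k}.$$
Apply Lemma~\ref{ll} to $g(x)=\prod_{j=1}^{n-1}[x,a_j]$, with nodes
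$x_k=z_kq^{y_k}$ and $u=bq^{|y|}$. The powers of $u$ and $x_k$ cancel, leaving
$$\prod_{j=1}^{n-1}\theta(ua_j,u/a_j)
=\sum_{k=1}^n\prod_{j\neq k}\frac{\theta(ux_j)}{\theta(x_k/x_j)}\cdot
\prod_{j\neq k}\frac{\theta(u/x_j)}{\theta(x_jx_k)}
\prod_{j=1}^{n-1}\theta(x_ka_j,x_k/a_j).$$
By \eqref{ck}, the $k$th term is $c_k(y)\cdot G_{y+\ep_k}/G_y$. This relation
has the same coefficients as \eqref{step}, and $G_0=1$. Iterating it therefore
gives
$$\prod_{j=1}^{n-1}(ba_j,b/a_j)_N=\sum_{|y|=N}C_yG_y,$$
where the $C_y$ are determined by \eqref{pascal} and hence equal to
\eqref{coef}. The theorem follows on inserting
$$\prod_{k=1}^n(b/z_k)_{N-y_k}=(-q^{N-1}b)^{-N}\prod_{k=1}^n
\frac{q^{\binom{y_k}2}z_k^{y_k}\,(b/z_k)_N}{(q^{1-N}z_k/b)_{y_k}},$$
which is an instance of \eqref{poch}.
\end{proof}

\section{The elliptic $C_n$ Jackson summation}\label{cs}

The $C_n$ sum is taken over a box, with no condition on $|y|$. We can therefore
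sum over one index at a time, and Lemma~\ref{ll} makes these sums telescope.

\begin{theorem}\label{ct}
For $a^2q^{1+|m|}=bcde$,
\begin{multline*}
\sum_{y_1,\dots,y_n=0}^{m_1,\dots,m_n}\frac{\De(zq^y)}{\De(z)}
\prod_{1\leq j\leq k\leq n}\frac{\theta(az_jz_kq^{y_j+y_k})}{\theta(az_jz_k)}
\prod_{j,k=1}^n\frac{(q^{-m_j}z_k/z_j,az_jz_k)_{y_k}}
{(qz_k/z_j,aq^{1+m_j}z_jz_k)_{y_k}}\\
\times\prod_{k=1}^n\frac{(bz_k,cz_k,dz_k,ez_k)_{y_k}\,q^{y_k}}
{(aqz_k/b,aqz_k/c,aqz_k/d,aqz_k/e)_{y_k}}\\
=\frac{\prod_{j,k=1}^n(aqz_jz_k)_{m_k}}
{\prod_{j<k}(aqz_jz_k)_{m_j+m_k}}\,
\frac{(aq/bc,aq/bd,aq/cd)_{|m|}}
{\prod_{k=1}^n(aqz_k/b,aqz_k/c,aqz_k/d,q^{-m_k}e/az_k)_{m_k}}.
\end{multline*}
\end{theorem}

\begin{proof}
Dividing the $z_k$ by $\sqrt a$ and multiplying $b,c,d,e$ by $\sqrt a$, we may
take $a=1$. We use induction on $|m|$. Both sides equal $1$ for $m=0$, and
otherwise we may assume by symmetry that $m_1\geq1$. Let $L$ and $R$ be the
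left- and right-hand sides, and let $L'$ and $R'$ be the same expressions with
$(m_1,e)$ replaced by $(m_1-1,e/q)$. Thus $L'=R'$.

Put $u=e/q$ and $v=q^{-m_1}/z_1$, and let $t$ run through the $2n+4$ numbers
$$z_1,\dots,z_n,\quad v,\ q^{-m_2}/z_2,\dots,q^{-m_n}/z_n,\quad b,\ c,\ d,\ u,$$
whose product is $1$. Define
$$f(x)=\prod_t\theta(tx),\qquad h(x)=\prod_t\theta(x/t),\qquad
\psi(x)=\frac{f(x)-h(x)}{x^{n+1}\theta(x^2)}.$$
We have $f,h\in V_{2n+4}(1)$ and $h(x)=x^{2n+4}f(1/x)=f(p/x)$. Hence $f(x)=h(x)$
when $x^2=1$ or $x^2=p$, so $\psi$ has no poles, and \eqref{inv} shows that
$\psi\in W_n$. For $0\leq i\leq m_k$, let
$$\rho_k(i)=\prod_t\frac{(tz_k)_i}{(qz_k/t)_i},\qquad
w_k(i)=(z_kq^i)^{n+1}\theta(z_k^2q^{2i})\,\rho_k(i).$$
Since $\rho_k(i)h(z_kq^i)=\rho_k(i-1)f(z_kq^{i-1})$ for $i\geq1$, we have the
telescoping sum
\begin{equation}\label{tel}
\sum_{i=0}^{m_k}w_k(i)\,\psi(z_kq^i)=\rho_k(m_k)f(z_kq^{m_k})-h(z_k)=0.
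\end{equation}

Write $D(x_0,\dots,x_n)=\prod_{0\leq j<k\leq n}[x_j,x_k]$ and
$$I(s)=\sum_{y_1,\dots,y_n=0}^{m_1,\dots,m_n}D(s,zq^y)\prod_{k=1}^nw_k(y_k).$$
With denominators cleared, Lemma~\ref{ll} for $\psi$ and the nodes
$v,x_1,\dots,x_n$ reads
$$\psi(u)D(v,x)=\psi(v)D(u,x)
+\sum_{k=1}^n\psi(x_k)D(v,x_1,\dots,x_{k-1},u,x_{k+1},\dots,x_n),$$
and in this form it holds for all nodes by continuity. Put $x=zq^y$, multiply
by $\prod_jw_j(y_j)$ and sum over $y$. In the $k$th term on the right, $D$ does
not depend on $y_k$, so that term sums to zero by \eqref{tel}. We conclude that
\begin{equation}\label{key}
\psi(u)I(v)=\psi(v)I(u).
\end{equation}

It remains to identify the factors in \eqref{key}. For $s\in\{u,v\}$, replacing
the entry $s$ in the list of parameters $t$ by $qs$ multiplies $\rho_k(y_k)$ by
$q^{y_k}[s,x_k]/[s,z_k]$. The choice $s=u$ gives the parameters of $L$. The
choice $s=v$ gives those of $L'$, and the extra terms with $y_1=m_1$ vanish.
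Since
$$\De(x)\prod_{j\leq k}\theta(x_jx_k)
=\prod_kx_k^{n-1}\theta(x_k^2)\prod_{j<k}[x_k,x_j],$$
it follows that
$$L=\frac{I(u)}{D(u,z)\prod_kw_k(0)},\qquad
L'=\frac{I(v)}{D(v,z)\prod_kw_k(0)}.$$
Moreover, $h(u)=h(v)=0$, so for $s\in\{u,v\}$,
$$\frac{\psi(s)}{\prod_k[s,z_k]}=\theta(uv)\,\Phi(s),\qquad
\Phi(s)=\frac{\theta(bs,cs,ds)\prod_{k=2}^n\theta(q^{-m_k}s/z_k)}
{s\prod_{k=1}^n\theta(s/z_k)}.$$
Thus \eqref{key} says that $L=L'\,\Phi(u)/\Phi(v)$. On the product side, using
$bcdu=q^{|m|}$, we read off
$$\frac R{R'}=\frac{\theta(bu,cu,du)}{\theta(1/bv,1/cv,1/dv)}
\prod_{k=1}^n\frac{\theta(z_k/v)}{\theta(u/z_k)}
\prod_{k=2}^n\frac{\theta(q^{-m_k}u/z_k)}{\theta(q^{m_k}z_k/v)}.$$
Inverting all the arguments that contain $v$ produces, by \eqref{inv}, the
factor $bcd\,v^2z_1q^{m_1-|m|}=v/u$. Hence $R/R'=\Phi(u)/\Phi(v)$, and $L=R$.
\end{proof}

\end{document}
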